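\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Ellipses and the Least Area of Circumscribed Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Sas says that, among planar convex bodies of given area, ellipses are the hardest to approximate by inscribed $n$-gons. In this paper we show that the corresponding statement for circumscribed $n$-gons is false for every $n$, and we find the order of the failure. The worst possible area ratio exceeds the elliptic value $\frac n\pi\tan\frac\pi n$ by a quantity that lies between two positive multiples of $n^{-4}$. The upper bound is obtained by sampling the boundary according to an equal-area rule. The lower bound also shows that ellipses do not maximize the minimal average action of outer billiards, whatever the rotation number.
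\end{abstract}

\section{Introduction}

The circumscription ratio of a planar convex body $K$ is $A_n(K)/|K|$, where $|K|$ is the area of $K$ and $A_n(K)$ is the least area of a convex polygon with at most $n$ sides that contains $K$. It is an affine invariant. We write
$$
R_n=\sup_K\frac{A_n(K)}{|K|},\qquad E_n=\frac n\pi\tan\frac\pi n,\qquad n\geq3,
$$
so that $E_n$ is the ratio of an ellipse. For inscribed polygons, ellipses are the worst case for all $n$ (\cite{Sas}). The circumscribed problem goes back at least to \cite{FT40} and has been much more resistant. One has $R_3=2$ (\cite{Gross}), and no other value is known. Ellipses are beaten by the regular pentagon for $n=4$ (\cite{Kuperberg}), by the regular hexagon for $n=5$ and by the smoothed octagon for $n=6$ (\cite{Reinhardt}). On the other hand, a fixed smooth oval that is not an ellipse has ratio less than $E_n$ for all large $n$, by \cite{MV} and the affine isoperimetric inequality.

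This raises the question of whether $R_n=E_n$ for large $n$. To our knowledge it has remained open, and the best general estimates are $R_n\leq\sec\frac\pi n$ (\cite{Ismailescu}), which is useful for small $n$, and the bound of Fejes T\'oth (\cite{FT40}; see also \cite{Ismailescu})
$$
E_n\leq R_n\leq E_{n-2}=E_n+\frac{4\pi^2}{3n^3}+O(n^{-4}),\qquad n\geq5.
$$
We answer the question and improve both sides. There are absolute constants $c,C>0$ such that
\begin{equation}\label{main}
\frac{c}{n^4}\leq R_n-E_n\leq\frac{C}{n^4}\qquad\text{for all } n\geq3.
\end{equation}
We do not compute the constants, and the exact value of $R_n$ remains unknown for $n\geq4$.

In section \ref{sec:sectors} we cut a circumscribed polygon into triangles with a common vertex and estimate each triangle from both sides. The resulting sums resemble the generating function of Bialy and Mironov for ordinary billiards (\cite{BM}). We then average over a rotating family of polygons, a device due to Sas.

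The left inequality of \eqref{main} is proved in section \ref{sec:lower}. The examples are discs with about $1.43\,n$ ripples, a frequency close to a root of Gutkin's equation $\tan ka=k\tan a$, $a=\pi/n$ (\cite{Gutkin}). Perturbations of round bodies by harmonics were used for packing problems in \cite{Kallus}, and our telescoping argument is of a kind familiar from Aubry--Mather theory. As a by-product, the counterexamples for outer billiards given in \cite{BBS} for rotation numbers $1/3$ and $1/4$ have counterparts for all rotation numbers.

Section \ref{sec:upper} contains the right inequality. The guiding idea is to sample uniformly in affine arc-length. As in Craizer, Teixeira and da Silva (\cite{CTS}), a polygon whose triples of consecutive vertices span equal areas is the discrete form of a curve parameterized by affine arc-length. We choose the cuts by this equal-area rule. The rule cannot be imposed exactly, because the bodies that matter are not smooth and oscillate at the scale of one side. So we impose it first on a regularized curvature, which forces a bad body to be almost an ellipse, and then in linearized form on the frequencies that an $n$-gon can resolve. Convexity controls the other frequencies.

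\section{Review of convex bodies in polar coordinates}

We collect here the notation and the classical facts used below. For a $2\pi$-periodic function $u$, we denote its mean by $\av{u}$ and its Fourier coefficients by $u_k=\av{ue^{-ikt}}$, and we set $\|u\|^2=\av{u^2}$.

\paragraph*{Radial function and normal position.} If the origin is interior to $K$, the boundary is $\gamma(\theta)=\rho(\theta)e^{i\theta}$ with $\rho$ Lipschitz. We write $f=\rho^2$ and $g=1/\rho$. Then $|K|=\pi\av f$, and convexity means that $g''+g$ is a nonnegative measure. After an affine map, $K$ has area $\pi$, centroid at the origin and scalar inertia matrix, that is,
\begin{equation}\label{normal}
\av f=1,\qquad \av{f^{3/2}e^{i\theta}}=0,\qquad \av{f^2e^{2i\theta}}=0.
\end{equation}
We then say that $K$ is in \emph{normal position}. Such bodies form a compact family, on which $f$, $1/f$ and $|f'|$ are bounded by an absolute constant. When a sequence of them converges, the radial functions converge uniformly and their derivatives converge almost everywhere.

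\paragraph*{Affine perimeter.} Consider the nonnegative measure
\begin{equation}\label{measure}
m=\rho^3(g''+g)=f+3\rho'^2-\tfrac12f''.
\end{equation}
Its absolutely continuous part has density $m_0=\det(\gamma',\gamma'')$, and the affine perimeter is $\Omega(K)=\int_0^{2\pi}m_0^{1/3}d\theta$. The affine isoperimetric inequality states that every convex body, smooth or not, satisfies
\begin{equation}\label{iso}
\Omega(K)^3\leq8\pi^2|K|,
\end{equation}
with equality only for ellipses (\cite{Hug}, \cite[\S10.5]{Schneider}).

\paragraph*{The equal-area rule.} This paragraph only motivates the choices made in section \ref{sec:upper}. Sample a smooth boundary at the polar angles $\theta(t+2ja)$, $j\in\mathbb Z$, where $\theta'=s(\theta)$ and $a$ is small. Three consecutive points span an area asymptotic to $4a^3s^3m_0$. The sample is therefore equal-area to leading order when $s$ is proportional to $m_0^{-1/3}$, which means that it is uniform in affine arc-length (compare \cite{CTS}). For $f$ close to $1$, the linearization of this rule is
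\begin{equation}\label{rule}
s_k=-\mu_kf_k\quad(k\neq0),\qquad \mu_k=\frac{k^2+2}{6}.
\end{equation}

\section{Circumscribed polygons and sectors}\label{sec:sectors}

\subsection{Outer triangles}

The \emph{sector} $(\psi,d)$, with $0<d<\pi/2$, is the set of points whose polar angle lies in $[\psi-d,\psi+d]$. An \emph{outer triangle} of this sector has one vertex at the origin and one on each bounding ray, and contains the part of $K$ that lies in the sector.

\begin{lemma}\label{triangle}
(a) For $|\xi|<d$, every outer triangle of the sector $(\psi,d)$ has area at least
$$
f(\psi+\xi)\left(1-\frac{\sin^2\xi}{\sin^2d}\right)\tan d.
$$
(b) Assume that $\rho'(\psi)$ exists and that $\tau=|\rho'(\psi)/\rho(\psi)|\tan d<1$. Then the tangent line at $\gamma(\psi)$ cuts off an outer triangle of area $f(\psi)\tan d/(1-\tau^2)$.
\end{lemma}

\begin{proof}
Let $e_\pm=e^{i(\psi\pm d)}$. The triangle with vertices $0$, $l_-e_-$, $l_+e_+$ has area $\frac12l_-l_+\sin2d$. We have $\gamma(\psi+\xi)=x_-e_-+x_+e_+$, where $x_\pm=\rho(\psi+\xi)\sin(d\pm\xi)/\sin2d$. If the triangle contains this point, then $x_-/l_-+x_+/l_+\leq1$, so $l_-l_+\geq4x_-x_+$. This gives (a). The tangent line meets the two rays at
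$$
l_\pm=\frac{\rho(\psi)}{\cos d\mp(\rho'(\psi)/\rho(\psi))\sin d},
$$
which gives (b).
\end{proof}

A convex polygon with at most $n$ sides that contains $K$ splits into exactly $n$ outer triangles, after extra vertices are added on its sides if necessary. Conversely, suppose that $n$ sectors tile the plane and that (b) applies to each of them. The $n$ tangent half-planes intersect in a polygon that contains $K$ and is covered by the $n$ triangles. Hence the sum of their areas is at least $A_n(K)$.

\subsection{Rotating families of sectors}

Let $a=\pi/n$ and $\theta(t)=t+\chi(t)$, where $\chi$ is smooth and $2\pi$-periodic and $\theta'>0$. Define
$$
p(t)=\frac{\chi(t+a)-\chi(t-a)}{2a},\qquad r(t)=\frac{\chi'(t+a)+\chi'(t-a)}{2}.
$$
The sector between the angles $\theta(t-a)$ and $\theta(t+a)$ is $(\psi(t),d(t))$, where
$$
\psi(t)=t+\frac{\chi(t+a)+\chi(t-a)}{2},\qquad \psi'=1+r>0,\qquad d=a(1+p).
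$$
We put $F=f\circ\psi$ and define $\tau(t)$ as in lemma \ref{triangle}.

\begin{lemma}\label{average}
If $K$ is in normal position and $a\max\theta'$ is smaller than an absolute constant, then
\begin{equation}\label{eq:average}
\frac{A_n(K)-\pi}{2\pi}\leq\frac{\av{F(\tan d-d)}}{2a}+\frac{\av{F(p-r)}}{2}+\frac1{2a}\av{\frac{\rho'(\psi)^2\tan^3d}{1-\tau^2}}.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis ensures that $\tau=O(d)$ is less than $1/2$. The sectors with parameters $t+2ja$, $0\leq j<n$, tile the plane, and lemma \ref{triangle}(b) applies to all of them for almost every $t$. Averaging over $t\in[0,2a]$, we get
$$
\frac{A_n(K)}{2\pi}\leq\frac1{2a}\av{\frac{F\tan d}{1-\tau^2}}
=\frac1{2a}\av{F\tan d+\frac{\rho'(\psi)^2\tan^3d}{1-\tau^2}}.
$$
Now subtract $\frac12=\frac12\av{F(1+r)}$ and use $d/(2a)=(1+p)/2$.
\end{proof}

\section{Bodies that are harder to enclose than ellipses}\label{sec:lower}

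\subsection{The frequency of the ripples}

In this section $a$ is any number in $(0,\pi/2)$. For a positive integer $k$ with $\sin ka\neq0$, let
$$
w=w(a,k)=\left(\cot ka-\frac1{k\sin a\cos a}\right)\cot a.
$$
Denote by $x_1=4.4934\ldots$ the least positive root of $\tan x=x$.

\begin{lemma}\label{frequency}
For each $a$ there is a $k$ with $|w|<1$. As $a\to0$, an integer $k$ nearest to $x_1/a$ gives $|w|\leq\frac12+O(a)$.
\end{lemma}

\begin{proof}
There are arbitrarily large $k$ for which $ka$ is within $a/2$ of $\pi/2$ modulo $\pi$. For these, $|\cot ka|\leq\tan(a/2)<\tan a$, and the first claim follows. The function $\varphi(x)=\cot x-1/x$ satisfies $\varphi(x_1)=0$ and $\varphi'(x_1)=-1$. If $|ka-x_1|\leq a/2$, then $w=(\varphi(ka)+O(a^2))\cot a$, and the second claim follows.
\end{proof}

\subsection{The lower bound}

The next proposition bounds the area of a single outer triangle by terms that add up trivially around a polygon.

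\begin{proposition}\label{calibration}
Let $M\geq2$ and assume that
$$
a\leq\frac\pi2-\frac1M,\qquad\frac1M\leq ka\leq M,\qquad|\sin ka|\geq\frac1M,\qquad w^2\leq1-\frac1M.
$$
There are $\delta_0,c>0$, depending only on $M$, with the following property. For $0<\delta\leq\delta_0$, put $\eta=\delta/k^2$, $b=\frac18(1+w^2)k^2\sin^2a$ and
$$
f(\theta)=1+\eta\cos k\theta+\eta^2b\cos2k\theta,\qquad U(\theta)=\frac{\eta\tan a}{2\sin ka}\sin k\theta.
$$
Then $f$ defines a convex body of area $\pi$, and every outer triangle of every sector $(\psi,d)$ has area at least
\begin{equation}\label{eq:calibration}
\tan a+(d-a)\sec^2a+U(\psi+d)-U(\psi-d)+c\,\delta^2a^5.
\end{equation}
\end{proposition}

\begin{proof}
All constants in this proof depend only on $M$, and $\delta$ is taken small. The numbers $1/k$, $\sin a$, $\tan a$ and
$$
P=\tfrac14k^2\sin^2a\tan a
$$
are comparable to $a$. Moreover $b=O(1)$, and $\eta$ is comparable to $\delta a^2$. Thus $f-1$, $f'$ and $f''$ are $O(\delta)$. It follows that $g''+g>0$, so the body is convex.

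Apply lemma \ref{triangle}(a) with $\xi=\frac12f'(\psi)\sin^2d$, and let $z=\frac14f'(\psi)^2\sin^2d=O(\delta^2)$. Then $f'(\psi)\xi=2z$, $\xi^2\leq z$ and $\sin^2\xi\leq z\sin^2d$. By Taylor's formula, the area is at least
$$
\bigl(f(\psi)+(2-C\delta)z\bigr)(1-z)\tan d\geq\bigl(f(\psi)+(1-C'\delta)z\bigr)\tan d.
$$
Let $D$ be the area minus the terms of \eqref{eq:calibration} other than $c\,\delta^2a^5$. We obtain
\begin{equation}\label{eq:D}
D\geq B(d)+\eta G(d)\cos k\psi+\bigl(\eta^2b\cos2k\psi+(1-C'\delta)z\bigr)\tan d,
\end{equation}
where
$$
B(d)=\tan d-\tan a-(d-a)\sec^2a,\qquad G(d)=\tan d-\tan a\,\frac{\sin kd}{\sin ka}.
$$
We distinguish two cases.

(1) Suppose that $|d-a|\geq\delta^{1/3}a$. Since $\tan''x\geq2x$, we have $B(d)\geq\frac13(d-a)^2(d+2a)$. We also have $B(d)\geq\tan d-C$. Using the first bound for $d\leq\frac\pi2-\frac1{2M}$, and both bounds for larger $d$, we get
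$$
B(d)\geq c_1(d-a)^2(a+\tan d)\geq c_1\delta^{2/3}a^2(a+\tan d).
$$
In \eqref{eq:D}, the term with $z$ is nonnegative, and the terms with $G$ and $b$ are $O(\delta a^2(a+\tan d))$. Hence $D\geq\frac12c_1\delta^{2/3}a^3$, which is more than we need.

(2) Suppose that $|d-a|<\delta^{1/3}a$. We have $G(a)=0$, $G'(a)=-kw\tan^2a$, and $G''=O(1/a)$ in this range. Therefore
\begin{align*}
B(d)+\eta G(d)\cos k\psi
&\geq(1-C\delta^{1/3})\tan a\sec^2a\,(d-a)^2-\eta k\tan^2a\,|w\cos k\psi|\,|d-a|\\
&\geq-\eta^2P\bigl(w^2\cos^2k\psi+O(\delta^{1/3})\bigr),
\end{align*}
where the second line comes from minimizing over $|d-a|$. Since $f'(\psi)=-\eta k(\sin k\psi+O(\delta))$, the last term of \eqref{eq:D} equals
$$
\eta^2P\left(\frac{1+w^2}2\cos2k\psi+\sin^2k\psi+O(\delta^{1/3})\right).
$$
When the two expressions are added, the terms in $\cos2k\psi$ cancel, and
$$
D\geq\eta^2P\left(\frac{1-w^2}2-O(\delta^{1/3})\right)\geq c\,\delta^2a^5.\qedhere
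$$
\end{proof}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that $R_n\geq E_n+c/n^4$ for all $n\geq3$. Moreover, for each $n$ there are analytic ovals, arbitrarily close to the disc in the $C^\infty$ topology, whose circumscription ratio exceeds $E_n$.
\end{theorem}

\begin{proof}
Take $a=\pi/n$. By lemma \ref{frequency}, the hypotheses of proposition \ref{calibration} hold for some $k$ and $M$, and a single $M$ serves for all large $n$. Hence a single $M$ serves for all $n\geq3$. Split a polygon containing the body into $n$ outer triangles and add the bounds \eqref{eq:calibration}. The half-angles add up to $\pi=na$, and the terms with $U$ telescope. Thus
$$
A_n(K)\geq n\tan a+c\,n\delta^2a^5=\pi E_n+c\,\pi^5\delta^2n^{-4}.
$$
The choice $\delta=\delta_0$ proves the first statement, and letting $\delta\to0$ proves the second.
\end{proof}

\subsection{Outer billiards}

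Consider a polygonal line $X_0,X_1,\dots$ that winds counterclockwise around $K$, each of whose sides touches $K$. It has rotation number $\omega$ if the mean angle $X_j0X_{j+1}$ tends to $2\pi\omega$. Let $\beta_K(\omega)$ be the infimum, over such lines, of the lower mean area of the triangles $0X_jX_{j+1}$. Up to normalization, this is Mather's minimal average action for the outer billiard about $K$ (see \cite{BBS}). The regular lines about the unit disc give the mean area $\tan\pi\omega$, so $\beta_{\rm disc}(\omega)\leq\tan\pi\omega$.

\begin{corollary}
For every $\omega\in(0,1/2)$, rational or not, there are analytic ovals $K$ of area $\pi$, arbitrarily close to the unit disc, with $\beta_K(\omega)>\tan\pi\omega$.
\end{corollary}

\begin{proof}
Take $a=\pi\omega$, choose $k$ by lemma \ref{frequency}, and average \eqref{eq:calibration} along the line. The mean of $d-a$ tends to zero and $U$ is bounded, so $\beta_K(\omega)\geq\tan a+c\,\delta^2a^5$.
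\end{proof}

\section{Equal-area sampling and the upper bound}\label{sec:upper}

From now on $a=\pi/n$ and all bodies are in normal position. We measure the distance from $K$ to the unit disc by
$$
\eps(K)=\|f'\|.
$$
Since $\av f=1$, we have $f-1=O(\eps(K))$ uniformly.

\subsection{Reduction to bodies near the disc}

\begin{proposition}\label{far}
For every $\eps_0>0$ there is an $n_0$ such that, if $n\geq n_0$ and $A_n(K)\geq\pi E_n$, then $\eps(K)\leq\eps_0$.
\end{proposition}

\begin{proof}
Otherwise there are bodies $K_n$, for infinitely many $n$, with $A_n(K_n)\geq\pi E_n$ and $\eps(K_n)>\eps_0$. We may assume that they converge to a body $K$. By dominated convergence, $\eps(K)\geq\eps_0$. In the rest of the proof $f$, $\rho$ and $m$ refer to $K$.

Fix a smooth positive periodic function $s$ with $\int_0^{2\pi}d\theta/s=2\pi$, and let $\theta(t)=t+\chi(t)$ solve $\theta'=s(\theta)$. As $n\to\infty$ we have, uniformly,
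$$
\psi\to\theta,\qquad\psi'\to\theta',\qquad d/a\to\theta',\qquad(p-r)/a^2\to-\theta'''/3.
$$
Apply lemma \ref{average} to $K_n$. In the last term of \eqref{eq:average}, take $\psi$ as the variable of integration and use dominated convergence. Since $\pi E_n-\pi\geq\pi a^2/3$, we find
$$
\frac\pi3\leq\frac16\int_0^{2\pi}\Bigl(f(\theta)(\theta'^3-\theta''')+3\rho'(\theta)^2\theta'^3\Bigr)dt=\frac16\int s^2\,dm.
$$
The equality follows from $dt=d\theta/s$, $\theta'''=\frac12s\,(s^2)''$ and \eqref{measure}. By homogeneity,
\begin{equation}\label{eq:alls}
\left(\int s^2\,dm\right)\left(\int_0^{2\pi}\frac{d\theta}s\right)^2\geq(2\pi)^3
\end{equation}
for all smooth positive $s$. By approximation almost everywhere with respect to $m+d\theta$, this holds for every Borel function $s$ that lies between two positive constants.

We now apply the equal-area rule. For $0<\eta<1$, let $s=\eta$ on a Lebesgue null set that carries the singular part of $m$, and let $s=\max(\eta,(m_0+\eta)^{-1/3})$ elsewhere. Then
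$$
\int s^2\,dm\leq\Omega(K)+\eta^2\int dm,\qquad\int_0^{2\pi}\frac{d\theta}s\leq\int_0^{2\pi}(m_0+\eta)^{1/3}d\theta.
$$
Letting $\eta\to0$ in \eqref{eq:alls} gives $\Omega(K)^3\geq(2\pi)^3=8\pi^2|K|$. By \eqref{iso}, $K$ is an ellipse. The only ellipse in normal position is the unit disc, and this contradicts $\eps(K)\geq\eps_0$.
\end{proof}

\subsection{Convexity and high frequencies}

The following lemma rests on Wiener's argument for positive measures (see \cite[Ch.~7]{Montgomery}).

\begin{lemma}\label{wiener}
Let $y$ be a periodic function of bounded variation with $y'\leq C_0$ in the sense of distributions. Then, for every integer $N\geq1$,
$$
\sum_{|k|>N}|y_k|^2\leq\frac7{N^2}\Bigl(C_0^2+\sum_{|k|\leq N}k^2|y_k|^2\Bigr).
$$
\end{lemma}

\begin{proof}
The measure $\nu=C_0-y'$ is nonnegative, with $\nu_0=C_0$ and $|\nu_k|=|ky_k|$ for $k\neq0$. The expression in parentheses is thus $S=\sum_{|k|\leq N}|\nu_k|^2$. The convolution of $\nu$ with its reflection is a nonnegative measure with coefficients $|\nu_k|^2$. Integrate against it the Fej\'er kernel multiplied by $e^{-ijt}$. Since the kernel is nonnegative,
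$$
\sum_{|l|\leq N}\Bigl(1-\frac{|l|}N\Bigr)|\nu_{j+l}|^2\leq\sum_{|l|\leq N}\Bigl(1-\frac{|l|}N\Bigr)|\nu_l|^2\leq S.
$$
So the sum of $|\nu_k|^2$ over any $N$ consecutive integers is at most $2S$. Splitting $|k|>N$ into such blocks, we obtain
$$
\sum_{|k|>N}\frac{|\nu_k|^2}{k^2}\leq4S\sum_{j\geq1}\frac1{(jN)^2}\leq\frac{7S}{N^2}.\qedhere
$$
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{near}
There are absolute constants $\eps_0,n_1,C>0$ such that, if $n\geq n_1$ and $\eps=\eps(K)\leq\eps_0$, then
$$
A_n(K)\leq\pi E_n+2\pi a^2\left(Ca^2-\frac{\eps^2}{100}\right).
$$
\end{proposition}

\begin{proof}
All implied constants are absolute. Let $N=\lfloor n/2\pi\rfloor$, so that $Na\leq1/2$, and assume that $N\geq65$. With $\mu_k$ as in \eqref{rule}, put
$$
\lambda_k=\min(\mu_k,17)\quad\text{for }1\leq|k|\leq N,\qquad\lambda_k=0\quad\text{otherwise}.
$$

\emph{Choice of the sectors.} We look for a $\chi$ that obeys the truncated equal-area rule
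\begin{equation}\label{eq:fixed}
(\chi')_k=-\lambda_kF_k,\qquad F=f\circ\psi.
\end{equation}
Note that $F$ depends on $\chi$. Let $\mathcal C$ be the compact convex set of real trigonometric polynomials $\chi$ of degree at most $N$ with $\av\chi=0$ and $\max|\chi'|\leq1/2$. For $\chi\in\mathcal C$ we have $\frac12\leq\psi'\leq\frac32$, so $\|F'\|^2\leq\frac32\eps^2$. By the Cauchy--Schwarz inequality, $\sum\lambda_k|F_k|\leq40\eps$. If $\eps\leq1/80$, the right side of \eqref{eq:fixed} therefore defines a continuous map of $\mathcal C$ into itself, and Brouwer's theorem provides a solution.

For this solution, the functions $\chi$, $\chi'$, $p$, $r$ and $V=F-1$ are $O(\eps)$ uniformly, and
\begin{equation}\label{eq:norm}
\sum_kk^2|V_k|^2=\|V'\|^2=\eps^2+O(\eps^3).
\end{equation}
By \eqref{normal}, $f_k=O(\eps^2)$ for $|k|=1,2$. Also $\av{|F-f|}\leq2\max|\psi(t)-t|\,\av{|f'|}=O(\eps^2)$. Hence
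\begin{equation}\label{eq:low}
V_k=O(\eps^2),\qquad|k|=1,2.
\end{equation}

\emph{Expansion of the area.} We have
$$
\tan d-d=(\tan a-a)+ap\tan^2a+a^2p^2\tan a\sec^2a+O(a^3\eps^3).
$$
Moreover $\av p=\av r=0$, and $\av{F(1+r)}=1$ gives $\av F=1-\av{Vr}$. So the first term on the right of \eqref{eq:average} is
$$
\frac{E_n-1}2+a^2\av{\frac{Vp}2-\frac{Vr}6+\frac{p^2}2}+O(a^2\eps^3+a^4\eps^2).
$$
The second term is $\frac12\av{V(p-r)}$. Since $\rho'(\psi)^2=V'^2/(4F(1+r)^2)$, the third term is $\frac18a^2\|V'\|^2(1+O(\eps+a^2))$.

Writing $x=ka$, we have $p_k=-\lambda_kV_k\sin x/x$ and $r_k=-\lambda_kV_k\cos x$ for $k\neq0$. By Parseval's identity,
\begin{equation}\label{eq:Q}
\frac{A_n(K)-\pi E_n}{2\pi a^2}\leq\sum_{k\neq0}Q_k|V_k|^2+O(\eps^3+a^2\eps^2),
\end{equation}
where
$$
Q_k=\frac{k^2}8-\lambda_k\sigma_k+\frac{\lambda_k^2\sin^2x}{2x^2},\qquad
\sigma_k=\frac{\sin x}{2x}-\frac{\cos x}6+k^2\,\frac{\sin x-x\cos x}{2x^3}.
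$$
For $1\leq|k|\leq N$ we have $|x|\leq1/2$, and Taylor's formula gives
$$
\sigma_k\geq\frac13-\frac{x^4}{144}+\frac{k^2}6\Bigl(1-\frac{x^2}{10}\Bigr)\geq0.95\,\mu_k.
$$
As $\lambda_k\leq\mu_k$, it follows that $Q_k\leq k^2/8-0.45\,\lambda_k\mu_k$ for these $k$. Now $\lambda_k=\mu_k$ for $1\leq|k|\leq9$ and $\lambda_k=17$ for $10\leq|k|\leq N$. Therefore
\begin{equation}\label{eq:signs}
\frac{Q_k}{k^2}\leq
\begin{cases}
\phantom{-}0.125,&|k|\leq2\text{ or }|k|>N,\\
-0.04,&3\leq|k|\leq9,\\
-1.15,&10\leq|k|\leq N.
\end{cases}
\end{equation}

\emph{The frequencies above $N$.} Let $y=-2g'\circ\psi=F^{-3/2}f'\circ\psi$. From $g''\geq-g$ and $\psi'\leq3/2$ we get $y'\leq C_0$, with $C_0$ absolute. Since $V'=(1+r)f'\circ\psi$, we also have $\|y-V'\|=O(\eps^2)$. Lemma \ref{wiener} then gives
\begin{equation}\label{eq:high}
\sum_{|k|>N}k^2|V_k|^2\leq7\sum_{|k|\leq N}\frac{k^2}{N^2}\,k^2|V_k|^2+O(a^2+\eps^3).
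\end{equation}

\emph{Conclusion.} Consider the sum $\sum_{k\neq0}(Q_k+0.02\,k^2)|V_k|^2$. Its part with $|k|>N$ is $0.145$ times the left side of \eqref{eq:high}. After we apply \eqref{eq:high} and \eqref{eq:signs}, the coefficient of $k^2|V_k|^2$ is at most
\begin{align*}
-0.02+1.015\cdot81/65^2&<0&&\text{for }3\leq|k|\leq9,\\
-1.13+1.015&<0&&\text{for }10\leq|k|\leq N.
\end{align*}
By \eqref{eq:low}, the terms with $|k|\leq2$ contribute at most $O(\eps^4)$. The whole sum is thus at most $O(a^2+\eps^3)$. Together with \eqref{eq:norm} and \eqref{eq:Q}, this yields
$$
\frac{A_n(K)-\pi E_n}{2\pi a^2}\leq-\frac{\eps^2}{50}+O(a^2+\eps^3),
$$
and it remains to take $\eps_0$ small enough.
\end{proof}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that $R_n\leq E_n+C/n^4$ for all $n\geq3$. Moreover, a body in normal position whose circumscription ratio is at least $E_n$ satisfies $\eps(K)\leq C/n$. In particular, it is within Hausdorff distance $O(1/n)$ of the unit disc.
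\end{theorem}

\begin{proof}
By affine invariance, it is enough to consider bodies in normal position with $A_n(K)\geq\pi E_n$. For large $n$, proposition \ref{far} shows that proposition \ref{near} applies to all of them. It gives $A_n(K)\leq\pi E_n+2\pi Ca^4$ and $\eps(K)^2\leq100\,Ca^2$. The finitely many other values of $n$ are covered by enlarging $C$, because $R_n\leq2$ and $\eps(K)$ is bounded.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove \eqref{main}. We do not know whether $n^4(R_n-E_n)$ has a limit. The gain in proposition \ref{calibration} depends on the distance from $x_1n/\pi$ to the nearest integer, which leads us to suspect that it does not.

\begin{thebibliography}{99}

\bibitem{BBS} S. Baranzini, M. Bialy and A. Sorrentino, \emph{Isoperimetric-type inequalities for Mather's $\beta$-function of convex billiards}, preprint, 2025.

\bibitem{BM} M. Bialy and A. E. Mironov, \emph{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017), 102--126.

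\bibitem{CTS} M. Craizer, R. C. Teixeira and M. A. H. B. da Silva, \emph{Affine properties of convex equal-area polygons}, Discrete Comput. Geom. 48 (2012), 580--595; arXiv:1103.2722.

\bibitem{FT40} L. Fejes T\'oth, \emph{Eine Bemerkung zur Approximation durch $n$-Eckringe}, Compositio Math. 7 (1940), 474--476.

\bibitem{Gross} W. Gross, \emph{\"Uber affine Geometrie XIII: Eine Minimumeigenschaft der Ellipse und des Ellipsoids}, Ber. Verh. S\"achs. Ges. Wiss. Leipzig 70 (1918), 38--54.

\bibitem{Gutkin} E. Gutkin, \emph{Capillary floating and the billiard ball problem}, J. Math. Fluid Mech. 14 (2012), 363--382.

\bibitem{Hug} D. Hug, \emph{Contributions to affine surface area}, Manuscripta Math. 91 (1996), 283--301.

\bibitem{Ismailescu} D. Ismailescu, \emph{Circumscribed polygons of small area}, Discrete Comput. Geom. 41 (2009), 583--589.

\bibitem{Kallus} Y. Kallus, \emph{Pessimal packing shapes}, Geom. Topol. 19 (2015), 343--363.

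\bibitem{Kuperberg} W. Kuperberg, \emph{On minimum area quadrilaterals and triangles circumscribed about convex plane regions}, Elem. Math. 38 (1983), 57--61.

\bibitem{MV} D. E. McClure and R. A. Vitale, \emph{Polygonal approximation of plane convex bodies}, J. Math. Anal. Appl. 51 (1975), 326--358.

\bibitem{Montgomery} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

\bibitem{Reinhardt} K. Reinhardt, \emph{\"Uber die dichteste gitterf\"ormige Lagerung kongruenter Bereiche in der Ebene und eine besondere Art konvexer Kurven}, Abh. Math. Sem. Univ. Hamburg 10 (1934), 216--230.

\bibitem{Sas} E. Sas, \emph{\"Uber eine Extremumeigenschaft der Ellipsen}, Compositio Math. 6 (1939), 468--470.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

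\end{thebibliography}

\end{document}
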